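\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[subsection]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-analytic shifts and two problems\\[4pt] on decomposable operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
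\end{center}

\begin{abstract}
We construct a decomposable operator on a separable Hilbert space that has no non-zero divisible subspace and whose algebraic spectral subspaces are not all closed. Hence the 1986 theorem of Laursen and Neumann, which identifies the algebraic and the analytic spectral subspaces of a super-decomposable operator without divisible subspaces, does not extend to decomposable operators. We then give a non-decomposable bilateral weighted shift such that both the shift and its adjoint have Dunford's property $(C)$, so that $(C)$ cannot replace Bishop's property $(\beta)$ in the duality characterization of decomposability. Finally we show that, among regular bounds on the powers of an invertible operator, Beurling's non-quasi-analyticity condition is exactly what rules out each of these two phenomena.
\end{abstract}

\section{Introduction}

Local Spectral Theory attaches to an operator $T$ on a complex Banach space $X$, and to each closed set $F\subset\CC$, the {\em analytic spectral subspace} $X_T(F)$ of those vectors $x$ for which the equation $(T-\lambda)f(\lambda)=x$ has local analytic solutions outside $F$. The theory is richest for the {\em decomposable operators} of Foia\c{s}~\cite{Foias}. This class contains the normal, compact, spectral and generalized scalar operators, and its members have {\em Dunford's property $(C)$}: all the subspaces $X_T(F)$ are closed. We refer to the monographs \cite{CF,LN} for the general theory, and to Section~\ref{Sec:notation} for the definitions.

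The analytic spectral subspaces have a purely algebraic counterpart, which comes from the work of Johnson and Sinclair \cite{JS} on automatic continuity. The {\em algebraic spectral subspace} $E_T(F)$ is the largest linear subspace $D\subset X$ such that $(T-\lambda)D=D$ for all $\lambda\notin F$, and $E_T(\varnothing)$ is the largest {\em divisible subspace} of $T$. Every linear map intertwining two operators respects these subspaces, whether it is continuous or not. This is useful when they are closed, and $T$ is called {\em admissible} if $E_T(F)$ is closed for each closed set $F$. Admissibility is the central hypothesis on the target operator in the continuity theorems for intertwining maps of \cite[Section~5.4]{LN}.

An admissible operator has no non-zero divisible subspace, and the converse holds for the standard subclasses of decomposable operators. Vrbov\'a \cite{Vrbova} proved that $E_T(F)=X_T(F)$ for generalized scalar operators. Laursen and Neumann \cite{LN86} introduced the {\em super-decomposable} operators and obtained the same equality for all such operators with $E_T(\varnothing)=\{0\}$; see \cite{AEN,Laursen,PV} and \cite[Section~1.4]{LN} for related classes and further results. The argument of \cite{LN86} localizes vectors by means of operators commuting with $T$, which a decomposable operator need not provide. It leaves the following question:

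\begin{question}\label{Q:admissible}
Let $T$ be a decomposable operator with no non-zero divisible subspace. Must $T$ be admissible?
\end{question}

Our main result gives a negative answer, already on Hilbert space. We write $\TT$ for the unit circle.

\begin{theorem}\label{The:admissible}
There is a decomposable operator $T$ on a separable Hilbert space, with $\sigma(T)=\TT$, that has no eigenvalues and no non-zero divisible subspace, and that is not admissible. In fact, $E_T(F)$ fails to be closed for every closed set $F\subset\CC$ that contains an arc of $\TT$ but not all of $\TT$.
\end{theorem}

The second question concerns duality. A line of work that starts with Bishop \cite{Bishop} shows that {\em $T$ is decomposable if and only if both $T$ and $T^*$ have property $(\beta)$} (see \cite{AE} and \cite[Section~2.5]{LN}). Property $(\beta)$ implies $(C)$, and Miller and Miller \cite{MM} showed that the converse fails for a single operator. This does not decide the two-sided version, a familiar problem in the area:

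\begin{question}\label{Q:duality}
Suppose that both $T$ and $T^*$ have property $(C)$. Must $T$ be decomposable?
\end{question}

The answer is again negative:

\begin{theorem}\label{The:duality}
There is a bilateral weighted shift $B$ on $\ell^2(\ZZ)$, which is a compact perturbation of the unweighted shift and has $\sigma(B)=\TT$, such that the local spectra of every $x\neq0$ satisfy $\sigma_B(x)=\sigma_{B^*}(x)=\TT$. Consequently $B$ and $B^*$ have property $(C)$, while $B$ is not decomposable.
\end{theorem}

To our knowledge both questions were open, even for Banach space operators. Both proofs rest on a classical uniqueness theorem of Levinson. For Theorem~\ref{The:admissible} we couple two decomposable operators by a rank-one map. One block makes a fixed vector divisible at every point of an arc, while the other forces any vector that is divisible at every point of $\TT$ to be quasi-analytic, so that divisibility cannot be localized. The closest earlier work to Theorem~\ref{The:duality} is that of Herrero \cite{Herrero}, who used bilateral weighted shifts to obtain non-decomposable compact perturbations of the shift just outside the Macaev ideal; see also \cite{MMN} for the local spectra of weighted shifts. We use shifts of the same kind, and a Baire argument lets us control all the local spectra of $B$ and $B^*$ at once.

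Section~\ref{Sec:notation} collects the definitions and the published results that we need. Theorem~\ref{The:admissible} is proved in Section~\ref{Sec:admissible}, and Theorem~\ref{The:duality} in Section~\ref{Sec:duality}. In Section~\ref{Sec:growth} we determine how fast the powers of such counterexamples have to grow (see Theorem~\ref{The:growth}).

\section{Notation and preliminary results}\label{Sec:notation}

All spaces are complex, $\Lc(X)$ is the algebra of bounded operators on $X$, and $\NN=\{1,2,\dots\}$. An {\em arc} always has positive length and is different from $\TT$. We denote by $m$ the normalized Lebesgue measure on $\TT$, by $z$ the coordinate function, and by $\wh{f}(n)=\int f z^{-n}\,dm$ the Fourier coefficients of $f$.

\subsection{Spectral subspaces and decomposable operators}

\begin{definition}
Let $T\in\Lc(X)$ and let $F\subset\CC$ be closed.
\begin{enumerate}[--]
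\item The {\em local spectrum} $\sigma_T(x)$ of $x\in X$ is the set of $\lambda\in\CC$ that have no open neighbourhood carrying an analytic $X$-valued function $f$ with $(T-\zeta)f(\zeta)\equiv x$. We set $X_T(F):=\{x\in X : \sigma_T(x)\subset F\}$.

\item $E_T(F)$ is the sum of all linear subspaces $D\subset X$ with $(T-\lambda)D=D$ for every $\lambda\in\CC\setminus F$. It has this property itself, and it increases with $F$.

\item $T$ has {\em property $(\beta)$} if, for all open $U\subset\CC$ and analytic $f_n:U\to X$, the locally uniform convergence $(T-\zeta)f_n(\zeta)\to0$ implies that $f_n\to0$ locally uniformly.

\item $T$ is {\em decomposable} if for every open cover $\{U_1,U_2\}$ of $\CC$ there are closed $T$-invariant subspaces $Y_1,Y_2$ with $X=Y_1+Y_2$ and $\sigma(T|_{Y_i})\subset U_i$. It is {\em super-decomposable} if one can always take $Y_1=\overline{R(X)}$ and $Y_2=\overline{(I-R)(X)}$ for some $R\in\Lc(X)$ commuting with $T$.
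\end{enumerate}
\end{definition}

For these properties, and for $(C)$, it does not matter whether the adjoint of a Hilbert space operator is taken in the Banach or in the Hilbert sense. We will use the following known results.

\begin{theorem}\label{The:known}
Let $T\in\Lc(X)$.
\begin{enumerate}[{\em(a)}]
\item {\em(\cite[Section~2.5]{LN})} $T$ is decomposable if and only if $T$ and $T^*$ have property $(\beta)$.

\item {\em(\cite[Chapter~5]{CF}, \cite[Section~4.4]{LN})} If $T$ is invertible and $\sum_{n\geq1} n^{-2}\log\max\{\|T^n\|,\|T^{-n}\|\}<\infty$, then $T$ is super-decomposable, and hence decomposable.

\item {\em(\cite[Chapter~2]{CF})} If $T$ is decomposable and $Q$ is a quasinilpotent operator commuting with $T$, then $T+Q$ is decomposable and $\sigma(T+Q)=\sigma(T)$.

\item {\em(\cite{LN86})} If $T$ is super-decomposable and $E_T(\varnothing)=\{0\}$, then $T$ is admissible.
\end{enumerate}
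\end{theorem}

The next two observations are also well known, and we include their short proofs.

\begin{lemma}\label{Lem:basic}
The following statements hold:
\begin{enumerate}[{\em(a)}]
\item If $A\in\Lc(H)$ and $W\in\Lc(Z)$ are decomposable and $K:Z\to H$ is bounded, then the operator $T(h,u):=(Ah+Ku,Wu)$ is decomposable on $H\oplus Z$.

\item If $T\in\Lc(X)$ and $E_T(F)$ is closed, then $E_T(F)\subset X_T(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operators $A$, $W$, $A^*$ and $W^*$ have $(\beta)$. Let $g_n,w_n$ be analytic with $(T-\zeta)(g_n(\zeta),w_n(\zeta))\to0$ locally uniformly. The second coordinate gives $w_n\to0$. The first one then gives $(A-\zeta)g_n(\zeta)\to0$, so that $g_n\to0$. Thus $T$ has $(\beta)$. The same argument with the coordinates exchanged applies to $T^*$, and we conclude by Theorem~\ref{The:known}(a).

(b) Let $x_0\in E_T(F)$ and $\lambda\notin F$. By the open mapping theorem there are $C>0$ and $x_n\in E_T(F)$ with $(T-\lambda)x_{n+1}=x_n$ and $\|x_n\|\leq C^n\|x_0\|$. Then $f(\zeta):=\sum_{n\geq0}(\zeta-\lambda)^nx_{n+1}$ satisfies $(T-\zeta)f(\zeta)=x_0$ near $\lambda$.
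\end{proof}

\subsection{Gevrey functions and quasi-analyticity}\label{SubSec:gevrey}

Derivatives of functions on $\TT$ are taken with respect to $z$, that is, $f'(\lambda)$ is the limit of $\frac{f(z)-f(\lambda)}{z-\lambda}$ as $z\to\lambda$ in $\TT$. Hence $\wh{f'}(n-1)=n\wh{f}(n)$ for $f\in C^1(\TT)$.

Let $\Gc_0$ be the Gevrey class of order $3/2$ on $\TT$. Each $\psi\in\Gc_0$ satisfies $\wh{\psi}(n)=O(e^{-c|n|^{2/3}})$ for some $c>0$, so that
\begin{equation}\label{eq:gevrey}
\sum_{n\in\ZZ}|\wh{\psi}(n)|\,e^{\sqrt{|n|}}<\infty.
\end{equation}
This class is an algebra that contains cut-off functions. In particular, given a closed arc $J$ and $\mu\in\CC\setminus J$, some $\psi\in\Gc_0$ equals $1/(z-\mu)$ on a neighbourhood of $J$ in $\TT$. By a {\em bump} we mean a non-negative $\varphi\in\Gc_0$ with $\int\varphi\,dm=1$. There are bumps supported in arbitrarily small arcs around $1$. They satisfy $|\wh{\varphi}(n)|\leq1$, and $\wh{\varphi}(n)\to1$ for each fixed $n$ as the support shrinks to $\{1\}$.

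We need Levinson's theorem on measures whose Fourier transform vanishes on an interval, in the special case of measures carried by $\ZZ$. Its decay hypothesis is one-sided.

\begin{theorem}[\textbf{Levinson, see \cite[Section~VII.A]{Koosis}}]\label{The:Levinson}
Let $f=\sum_{n\in\ZZ}c_nz^n$, with $\sum|c_n|<\infty$, vanish on an arc. Let $N:\NN\to[0,\infty)$ satisfy $\sum_{n\geq1}N(n)/n^2=\infty$. If
\[
\sum_{l\geq n}|c_l|=O(e^{-N(n)}) \qquad\text{or}\qquad \sum_{l\geq n}|c_{-l}|=O(e^{-N(n)}),
\]
then $f=0$.
\end{theorem}

Both constructions depend on a sequence $(q_j)_{j\in\NN}$ such that
\begin{equation}\label{eq:q}
1\geq q_1\geq q_2\geq\cdots>0, \qquad q_j\to0, \qquad \sum_{j=1}^{\infty}\frac{q_j}{j}=\infty.
\end{equation}
We fix one until Section~\ref{Sec:growth}. The reader may keep in mind $q_j=1/\log(j+2)$.

\section{A shift on jets with one extra block}\label{Sec:admissible}

We first treat a single arc, which already answers Question~\ref{Q:admissible}. The full statement of Theorem~\ref{The:admissible} is deduced in Subsection~\ref{SubSec:all}. We write $J^{\circ}$ for the interior of an arc $J$ relative to $\TT$.

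\begin{theorem}\label{The:arc}
For every closed arc $J$ there is an operator $T=T_J$ on a separable Hilbert space $X$ with the following properties:
\begin{enumerate}[{\em(a)}]
\item $T$ is decomposable, $\sigma(T)\subset\TT$, and $T$ has no eigenvalues;
\item some vector $x\in E_T(\TT\setminus J^{\circ})$ has $\sigma_T(x)=\TT$;
\item $\bigcap_{\lambda\in\TT}\bigcap_{k\in\NN}(T-\lambda)^kX=\{0\}$, and hence $E_T(\varnothing)=\{0\}$.
\end{enumerate}
\end{theorem}

By (b) and Lemma~\ref{Lem:basic}(b), the subspace $E_T(\TT\setminus J^{\circ})$ is not closed.

\medskip
\textbf{\textit{We now define the operator, and then check each property in its own subsection}}:

Let $\Sc$ be the Sobolev space of functions on $\TT$ with $\|f\|_{\Sc}^2:=\sum_{n\in\ZZ}(1+n^2)|\wh{f}(n)|^2<\infty$. Its elements are continuous, and
\begin{equation}\label{eq:sobolev}
\sum_{n\in\ZZ}|\wh{f}(n)|\leq2\|f\|_{\Sc}, \qquad \|z^kf\|_{\Sc}\leq(1+|k|)\|f\|_{\Sc} \quad (k\in\ZZ).
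\end{equation}
Put $\omega_0:=1$ and $\omega_j:=q_1\cdots q_j$. The first block acts on the Hilbert space of formal power series in an indeterminate $s$ given by
\[
H:=\Big\{h=\sum_{j\geq0}h_js^j \ : \ h_j\in\Sc \ \text{ and } \ \|h\|^2:=\sum_{j\geq0}\omega_j^2\|h_j\|_{\Sc}^2<\infty\Big\}.
\]
Let $M$ and $Q$ be the operators of multiplication by $z$ and by $s$ on $H$. They commute and, since $(q_j)$ is non-increasing,
\begin{equation}\label{eq:MQ}
\|M^n\|\leq1+|n| \quad (n\in\ZZ), \qquad \|Q^j\|=\omega_j \quad (j\geq0).
\end{equation}
We set $A:=M+Q$, which is multiplication by $z+s$, and we denote by $\one\in H$ the constant series $1$.

For the second block let $\Gc\subset C^{\infty}(\TT)$ be the Hilbert space of functions with
\[
\|\varphi\|_{\Gc}^2:=\sum_{n\in\ZZ}|\wh{\varphi}(n)|^2e^{2\sqrt{|n|}}<\infty.
\]
We have $\|z^n\varphi\|_{\Gc}\leq e^{\sqrt{|n|}}\|\varphi\|_{\Gc}$, so multiplication by any $\psi\in\Gc_0$ is bounded on $\Gc$ by \eqref{eq:gevrey}. Consider the separable Hilbert space
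\[
Z:=\{u\in\Gc^* : u(\varphi)=0 \text{ for every } \varphi\in\Gc \text{ that vanishes on a neighbourhood of } J\},
\]
and the invertible operator $W\in\Lc(Z)$ given by $(Wu)(\varphi):=u(z\varphi)$. Then
\begin{equation}\label{eq:W}
\|W^n\|\leq e^{\sqrt{|n|}} \quad (n\in\ZZ), \qquad \sigma(W)\subset J.
\end{equation}
Indeed, if $\mu\notin J$ and $\psi\in\Gc_0$ equals $1/(z-\mu)$ near $J$, then $u\mapsto u(\psi\,\cdot)$ is the inverse of $W-\mu$ on $Z$.

Finally, we let $X:=H\oplus Z$ and
\begin{equation}\label{eq:T}
T(h,u):=\big(Ah+u(1)\one,\ Wu\big).
\end{equation}
The coupling $Ku:=u(1)\one$ has rank one and norm at most $1$.

\subsection{The operator is decomposable}\label{SubSec:decomposable}

By \eqref{eq:MQ}, \eqref{eq:W} and Theorem~\ref{The:known}(b), the operators $M$ and $W$ are decomposable, and their spectra lie in $\TT$. Since $q_j\to0$ we have $\omega_j^{1/j}\to0$, so $Q$ is quasinilpotent. Theorem~\ref{The:known}(c) shows that $A$ is decomposable with $\sigma(A)\subset\TT$. Hence $\sigma(T)\subset\sigma(A)\cup\sigma(W)\subset\TT$, and $T$ is decomposable by Lemma~\ref{Lem:basic}(a).

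Suppose that $(T-\lambda)(h,u)=0$ with $\lambda\in\TT$. The coefficient of $s^0$ in the first coordinate reads $(z-\lambda)h_0+u(1)=0$, and evaluation at $z=\lambda$ gives $u(1)=0$. From $Wu=\lambda u$ we get $u(z^n)=\lambda^nu(1)=0$ for all $n\in\ZZ$. Thus $u=0$, because the trigonometric polynomials are dense in $\Gc$. Now $(z-\lambda+s)h=0$, and the first non-zero coefficient $h_j$ of $h$, if there were one, would be a continuous function with $(z-\lambda)h_j=0$. So $h=0$, and statement (a) is proved.

\subsection{An algebraic spectral subspace that is too large}

Let $F:=\TT\setminus J^{\circ}$ and $x:=(\one,0)$. Statement (b) consists of the following two facts.

\begin{fact}
The vector $x$ belongs to $E_T(F)$.
\end{fact}
\begin{proof}
For $\lambda\in J^{\circ}$ and $i\geq0$ the functional $\delta_{\lambda,i}(\varphi):=\varphi^{(i)}(\lambda)/i!$ belongs to $Z$. We have $\delta_{\lambda,0}(1)=1$ and $(W-\lambda)\delta_{\lambda,0}=0$. For $i\geq1$ we have $\delta_{\lambda,i}(1)=0$, and the Leibniz rule gives $(W-\lambda)\delta_{\lambda,i}=\delta_{\lambda,i-1}$. For $\lambda\in\CC\setminus F$ put $x_{\lambda,0}:=x$ and, for $k\in\NN$,
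\[
x_{\lambda,k}:=
\begin{cases}
\big((A-\lambda)^{-k}\one,\,0\big) & \text{if } |\lambda|\neq1,\\[4pt]
(0,\,\delta_{\lambda,k-1}) & \text{if } \lambda\in J^{\circ}.
\end{cases}
\]
In both cases \eqref{eq:T} gives $(T-\lambda)x_{\lambda,k}=x_{\lambda,k-1}$.

Let $\Rc$ be the space of rational functions of a variable $t$ with no poles in $F$. The functions $t^n$, for $n\geq0$, and $(t-\lambda)^{-k}$, for $\lambda\notin F$ and $k\in\NN$, form a Hamel basis of $\Rc$. Define a linear map $\Phi:\Rc\to X$ by
\[
\Phi(t^n):=T^nx, \qquad \Phi\big((t-\lambda)^{-k}\big):=x_{\lambda,k}.
\]
The relations above show that $\Phi(tr)=T\Phi(r)$ for each $r$ in the basis, and hence for each $r\in\Rc$. Since $(t-\lambda)\Rc=\Rc$ for $\lambda\notin F$, we get $(T-\lambda)\Phi(\Rc)=\Phi(\Rc)$ for these $\lambda$. Therefore $x=\Phi(1)\in E_T(F)$.
\end{proof}

\begin{fact}
The local spectrum of $x$ is $\sigma_T(x)=\TT$.
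\end{fact}
\begin{proof}
We know that $\sigma_T(x)\subset\sigma(T)\subset\TT$. Suppose that $f$ is analytic near some $\lambda\in\TT$ and that $(T-\zeta)f(\zeta)=x$. For $|\zeta|\neq1$ this forces $f(\zeta)=((A-\zeta)^{-1}\one,0)$, and the coefficient of $s^0$ in $(A-\zeta)^{-1}\one$ is $1/(z-\zeta)$. So the bounded functional $(h,u)\mapsto h_0(\lambda)$ takes the value $1/(\lambda-\zeta)$ at $f(\zeta)$. This is unbounded as $\zeta\to\lambda$, a contradiction.
\end{proof}

\subsection{There is no divisible subspace}

To prove statement (c) we fix a vector
\begin{equation}\label{eq:divisible}
(h,u)\in\bigcap_{\lambda\in\TT}\bigcap_{k\in\NN}(T-\lambda)^kX.
\end{equation}
We first show that $h$ is the full Taylor series of its coefficient $h_0$.

\begin{fact}\label{Fact:jet}
The function $h_0$ is of class $C^{\infty}$, and $h_j=h_0^{(j)}/j!$ for every $j\geq0$.
\end{fact}
\begin{proof}
Fix $\lambda\in\TT$ and $j\geq0$, let $k:=j+2$, and write $(h,u)=(T-\lambda)^k(g,w)$. Iterating \eqref{eq:T} we find a complex polynomial $p$ such that
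\[
h=(A-\lambda)^kg+p(A)\one=(z-\lambda+s)^kg+p(z+s).
\]
For $0\leq i\leq j+1$, the coefficient of $s^i$ in this identity is
\[
h_i(z)=\frac{p^{(i)}(z)}{i!}+\sum_{l=0}^{i}\binom{k}{l}(z-\lambda)^{k-l}g_{i-l}(z) \qquad (z\in\TT).
\]
The coefficients of $g$ are bounded functions. Taking $i=j$ and $i=j+1$ we obtain
\[
h_j(z)=\frac{p^{(j)}(z)}{j!}+O(|z-\lambda|^2) \qquad\text{and}\qquad h_{j+1}(\lambda)=\frac{p^{(j+1)}(\lambda)}{(j+1)!}.
\]
So $h_j$ is differentiable at $\lambda$, with $h_j'(\lambda)=(j+1)h_{j+1}(\lambda)$. This holds for all $\lambda$ and $j$, and every $h_j$ is continuous, so the claim follows by induction.
\end{proof}

The norm of $H$ now forces $h_0$ to be quasi-analytic. For $n\in\NN$ let $N(n)$ be the number of indices $j\in\NN$ with $ej/q_j\leq n$. By \eqref{eq:q},
\begin{equation}\label{eq:N}
\sum_{n=1}^{\infty}\frac{N(n)}{n^2}=\sum_{j=1}^{\infty}\ \sum_{n\geq ej/q_j}\frac{1}{n^2}\geq\sum_{j=1}^{\infty}\frac{1}{1+ej/q_j}\geq\sum_{j=1}^{\infty}\frac{q_j}{4j}=\infty.
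\end{equation}

\begin{fact}\label{Fact:tail}
For every $n\in\NN$ we have $\sum_{|l|\geq n}|\wh{h_0}(l)|\leq2\|h\|e^{-N(n)}$.
\end{fact}
\begin{proof}
If $N(n)=0$ this follows from \eqref{eq:sobolev}. Otherwise let $j:=N(n)$. The sequence $(i/q_i)_{i\in\NN}$ is increasing, so $ej/q_j\leq n$, and in particular $j\leq n$. By Fact~\ref{Fact:jet} we have $\wh{h_j}(l-j)=\binom{l}{j}\wh{h_0}(l)$ for all $l\in\ZZ$, where $\binom{l}{j}=l(l-1)\cdots(l-j+1)/j!$. If $|l|\geq n$, then
\[
\left|\binom{l}{j}\right|\geq\binom{|l|}{j}\geq\Big(\frac{n}{j}\Big)^j.
\]
Using \eqref{eq:sobolev} and $\omega_j\geq q_j^j$ we conclude that
\[
\sum_{|l|\geq n}|\wh{h_0}(l)|\leq2\Big(\frac{j}{n}\Big)^j\|h_j\|_{\Sc}\leq2\|h\|\Big(\frac{j}{nq_j}\Big)^j\leq2\|h\|e^{-j}.\qedhere
\]
\end{proof}

\begin{fact}\label{Fact:zero}
We have $h=0$ and $u=0$.
\end{fact}
\begin{proof}
By \eqref{eq:W}, the function $R(\mu):=\big((W-\mu)^{-1}u\big)(1)$ is analytic on $\CC\setminus J$. Let $a_n:=u(z^{-n-1})$ for $n\in\ZZ$, so that $|a_n|\leq e\|u\|e^{\sqrt{|n|}}$. The two Neumann series of the resolvent give
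\begin{equation}\label{eq:R}
R(\mu)=\sum_{n\geq0}a_n\mu^n \quad (|\mu|<1), \qquad R(\mu)=-\sum_{n<0}a_n\mu^n \quad (|\mu|>1).
\end{equation}
\begin{enumerate}[--]
\item \textbf{Step 1: $h_0=R$ on $\TT\setminus J$}. Given $\mu\in\TT\setminus J$, use \eqref{eq:divisible} to write $(h,u)=(T-\mu)(g,w)$. Then $w=(W-\mu)^{-1}u$ and $h_0=(z-\mu)g_0+w(1)$. Evaluation at $z=\mu$ gives $h_0(\mu)=w(1)=R(\mu)$.

\item \textbf{Step 2: two functions that vanish on an arc}. Fix a closed arc $I$ disjoint from $J$. Let $\varphi$ be a bump with support so close to $1$ that the compact set $L:=\{\xi\zeta^{-1} : \xi\in I,\ \zeta\in\operatorname{supp}\varphi\}$ is still disjoint from $J$. By \eqref{eq:gevrey} and \eqref{eq:sobolev}, the Fourier series
\[
f_+:=\sum_{n\in\ZZ}\wh{h_0}(n)\wh{\varphi}(n)z^n-\sum_{n\geq0}a_n\wh{\varphi}(n)z^n, \qquad
f_-:=\sum_{n\in\ZZ}\wh{h_0}(n)\wh{\varphi}(n)z^n+\sum_{n<0}a_n\wh{\varphi}(n)z^n
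\]
converge absolutely. For $\xi\in I$ and $0<r<1$, the first formula in \eqref{eq:R} yields
\[
\int_{\TT}R(r\xi\zeta^{-1})\varphi(\zeta)\,dm(\zeta)=\sum_{n\geq0}a_n\wh{\varphi}(n)r^n\xi^n.
\]
Let $r\to1$. Since $R$ is continuous on a neighbourhood of $L$ in $\CC$ and equals $h_0$ on $L$, the left-hand side tends to $(h_0*\varphi)(\xi)=\sum_{n\in\ZZ}\wh{h_0}(n)\wh{\varphi}(n)\xi^n$. Hence $f_+(\xi)=0$. The same argument with $r>1$ and the second formula in \eqref{eq:R} gives $f_-(\xi)=0$.

\item \textbf{Step 3: uniqueness}. The coefficients of $f_+$ of negative index, and those of $f_-$ of non-negative index, are $\wh{h_0}(n)\wh{\varphi}(n)$. By Fact~\ref{Fact:tail} and \eqref{eq:N}, Theorem~\ref{The:Levinson} applies to both functions, so $f_+=f_-=0$. It follows first that $\wh{h_0}(n)\wh{\varphi}(n)=0$ for every $n\in\ZZ$, and then that $a_n\wh{\varphi}(n)=0$ for every $n\in\ZZ$.
\end{enumerate}
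Shrinking the support of $\varphi$ to $\{1\}$ we get $\wh{h_0}(n)=a_n=0$ for all $n$. Thus $h_0=0$, so $h=0$ by Fact~\ref{Fact:jet}. Moreover $u$ vanishes on the trigonometric polynomials, so $u=0$.
\end{proof}

This proves statement (c), and with it Theorem~\ref{The:arc}.

\subsection{All arcs at the same time}\label{SubSec:all}

\begin{proof}[Proof of Theorem~\ref{The:admissible}]
Let $(J_i)_{i\in\NN}$ list the closed arcs whose endpoints are roots of unity, and let $T$ be the Hilbert direct sum of the operators $T_{J_i}$. It is upper triangular, with diagonal blocks $\bigoplus M+\bigoplus Q$ and $\bigoplus W_i$, where $W_i$ is the second block of $T_{J_i}$, and with a coupling of norm at most $1$. The norm estimates in \eqref{eq:MQ} and \eqref{eq:W} do not depend on the arc, so they hold for the direct sums. The first paragraph of Subsection~\ref{SubSec:decomposable} therefore shows that $T$ is decomposable with $\sigma(T)\subset\TT$.

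The projections onto the summands commute with $T$. Hence $T$ has no eigenvalues and no non-zero divisible subspace, and the vector $x_i$ given by Theorem~\ref{The:arc}(b) in the $i$-th summand satisfies $\sigma_T(x_i)=\TT$. In particular $\sigma(T)=\TT$. If a closed set $F$ contains an arc but not all of $\TT$, then $\TT\setminus J_i^{\circ}\subset F$ for some $i$. So $x_i\in E_T(F)\setminus X_T(F)$, and $E_T(F)$ is not closed by Lemma~\ref{Lem:basic}(b).
\end{proof}

\section{Property $(C)$ for a shift and its adjoint}\label{Sec:duality}

We now turn to Question~\ref{Q:duality}. Consider the compact metrizable product space
\[
\Omega:=\prod_{n\in\ZZ}\big[-q_{|n|+1},\,q_{|n|+1}\big].
\]
Let $(e_n)_{n\in\ZZ}$ be the canonical basis of $\ell^2(\ZZ)$. For $b=(b_n)_{n\in\ZZ}\in\Omega$ we define the weighted shift $B_be_n:=\exp(b_n)\,e_{n+1}$. Since $q_j\to0$, each $B_b$ is a compact perturbation of the unweighted shift, and the map $b\mapsto B_b$ is norm-continuous. Moreover $B_b$ is invertible, with
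\begin{equation}\label{eq:Bpowers}
\|B_b^{\pm n}\|\leq e^{2S(n)} \quad (n\in\NN), \qquad\text{where } S(n):=q_1+\cdots+q_n.
\end{equation}
As $S(n)/n\to0$, we have $\sigma(B_b)\subset\TT$. Let
\[
\Omega_0:=\{b\in\Omega : \sigma_{B_b}(x)=\TT \text{ for every } x\neq0\}.
\]
We will show that $\Omega_0$ is a dense $G_{\delta}$-subset of $\Omega$.

\subsection{Density}

\begin{fact}\label{Fact:dense}
If $b_n=q_{n+1}$ and $b_{-n}=0$ for all large $n\in\NN$, then $b\in\Omega_0$. Hence $\Omega_0$ is dense.
\end{fact}
\begin{proof}
Define $v_0:=1$ and $v_{n+1}:=\exp(b_n)v_n$ for $n\in\ZZ$. There is $c>0$ such that $v_n\geq c$ for all $n\in\ZZ$ and $v_n\geq ce^{S(n)}$ for all $n\in\NN$. So the operator
\[
\Gamma:\ell^2(\ZZ)\to L^2(\TT), \qquad \Gamma x:=\sum_{n\in\ZZ}\frac{x_n}{v_n}z^n,
\]
is bounded and injective, and $\Gamma B_bx=z\,\Gamma x$.

Suppose that $\sigma_{B_b}(x)\neq\TT$, and let $g:=\Gamma x$. There are an arc $I$ and a bounded function $f:I\to\ell^2(\ZZ)$ with $(B_b-\zeta)f(\zeta)=x$, so that $g=(z-\zeta)\Gamma f(\zeta)$ for every $\zeta\in I$. Split $I$ into $k$ arcs of equal length and choose a point $\zeta$ in each. The integral of $|g|^2$ over each of these arcs is then at most $C/k^2$, with $C$ independent of $k$ and of the arc. Summing and letting $k\to\infty$ we get that $g=0$ almost everywhere on $I$.

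If $\varphi$ is a bump with support close enough to $1$, then $g*\varphi$ vanishes on an arc. By the Cauchy--Schwarz inequality its Fourier series converges absolutely, and
\[
\sum_{l\geq n}|\wh{g}(l)\wh{\varphi}(l)|\leq c^{-1}\|x\|\,\|\varphi\|_{L^2}\,e^{-S(n)} \qquad (n\in\NN).
\]
Since $S(n)\geq nq_n$, we have $\sum S(n)/n^2=\infty$ by \eqref{eq:q}. Theorem~\ref{The:Levinson} gives $g*\varphi=0$. Shrinking the support of $\varphi$ we obtain $g=0$, and hence $x=0$.
\end{proof}

\subsection{The Baire argument}

\begin{fact}\label{Fact:Gdelta}
The set $\Omega_0$ is a $G_{\delta}$-subset of $\Omega$.
\end{fact}
\begin{proof}
Let $\Delta$ be an open disc with rational centre and radius that meets $\TT$, and let $k\in\ZZ$ and $C\in\NN$. Denote by $\Omega(\Delta,k,C)$ the set of $b\in\Omega$ for which there are $x\in\ell^2(\ZZ)$ and an analytic function $f:\Delta\to\ell^2(\ZZ)$ with
\begin{equation}\label{eq:bad}
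x_k=1, \qquad \|x\|\leq C, \qquad \|f(\zeta)\|\leq C \quad\text{and}\quad (B_b-\zeta)f(\zeta)=x \quad (\zeta\in\Delta).
\end{equation}
The set $\Omega\setminus\Omega_0$ is the union of these countably many sets, so it suffices to see that each is closed.

Let $b^{(i)}\in\Omega(\Delta,k,C)$ converge to $b$, with witnesses $x^{(i)}$ and $f^{(i)}$. By weak compactness, Montel's theorem in each coordinate and a diagonal argument, we may assume that $x^{(i)}\to x$ weakly and that $f^{(i)}(\zeta)\to f(\zeta)$ weakly for every $\zeta\in\Delta$. The function $f$ is bounded by $C$ and has analytic coordinates, so it is analytic. Since $B_{b^{(i)}}\to B_b$ in norm, all the conditions in \eqref{eq:bad} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{The:duality}]
The reflection $b\mapsto\check{b}:=(b_{-n})_{n\in\ZZ}$ is a homeomorphism of $\Omega$. By Facts~\ref{Fact:dense} and~\ref{Fact:Gdelta} and Baire's theorem, there is $b\in\Omega_0$ with $\check{b}\in\Omega_0$. Let $B:=B_b$. The unitary involution $Ve_n:=e_{1-n}$ satisfies $VB^*V=B_{\check{b}}$. Therefore $\sigma_B(x)=\sigma_{B^*}(x)=\TT$ for every $x\neq0$, and in particular $\sigma(B)=\TT$.

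It follows that the analytic spectral subspace of $B$, or of $B^*$, for a closed set $F$ is the whole space if $\TT\subset F$, and is $\{0\}$ otherwise. So both operators have property $(C)$. Finally, if $Y\neq\{0\}$ is a closed $B$-invariant subspace and $0\neq x\in Y$, then $\TT=\sigma_B(x)\subset\sigma(B|_Y)$. Hence $B$ has no decomposition for the open cover $\{\CC\setminus\{1\},\CC\setminus\{-1\}\}$.
\end{proof}

\section{Beurling's condition is the exact threshold}\label{Sec:growth}

By Theorem~\ref{The:known}, neither question has a counterexample among the invertible operators whose powers satisfy Beurling's condition in Theorem~\ref{The:known}(b). The freedom in the choice of $(q_j)$ lets us show that this is the only obstruction for regular growth bounds. Let $\rho:(0,\infty)\to(0,\infty)$ be such that
\begin{equation}\label{eq:rho}
\frac{\rho(t)}{t} \text{ is non-increasing with limit } 0 \text{ at } \infty, \qquad \frac{\rho(t)}{\sqrt{t}} \text{ is non-decreasing}.
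\end{equation}
Then $\rho$ is an increasing homeomorphism of $(0,\infty)$. We denote by $\mathcal{C}_{\rho}$ the class of invertible Banach space operators $T$ with $\|T^n\|+\|T^{-n}\|=O(e^{\rho(n)})$ as $n\to\infty$.

\begin{theorem}\label{The:growth}
For $\rho$ as in \eqref{eq:rho}, the following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $\sum_{n\geq1}\rho(n)/n^2<\infty$;
\item every decomposable operator in $\mathcal{C}_{\rho}$ with no non-zero divisible subspace is admissible;
\item every $T\in\mathcal{C}_{\rho}$ such that $T$ and $T^*$ have property $(C)$ is decomposable.
\end{enumerate}
If {\em(i)} fails, then {\em(ii)} and {\em(iii)} fail on separable Hilbert spaces.
\end{theorem}
\begin{proof}
Statement (i) implies (ii) and (iii) by parts (b) and (d) of Theorem~\ref{The:known}. Assume from now on that the series in (i) diverges. Then $\rho(t)/\sqrt{t}\to\infty$.
\begin{enumerate}[--]
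\item \textbf{Step 1: (iii) fails}. The sequence $q_j:=\min\{1,\rho(j)/(4j)\}$ satisfies \eqref{eq:q}, and by \eqref{eq:rho}
\[
2S(n)\leq\frac{\rho(n)}{2\sqrt{n}}\sum_{j=1}^{n}\frac{1}{\sqrt{j}}\leq\rho(n).
\]
By \eqref{eq:Bpowers}, the shift constructed in Section~\ref{Sec:duality} belongs to $\mathcal{C}_{\rho}$.

\item \textbf{Step 2: (ii) fails}. Define $t_j>0$ by $\rho(t_j)=32j$, and let $\nu(t):=\lfloor\rho(t)/32\rfloor$ be the number of $j\in\NN$ with $t_j\leq t$. The quotients $j/t_j=\rho(t_j)/(32t_j)$ are non-increasing and tend to $0$, and
\[
\sum_{j=1}^{\infty}\frac{1}{t_j}=\int_0^{\infty}\frac{\nu(t)}{t^2}\,dt=\infty.
\]
So $q_j:=\min\{1,j/t_j\}$ satisfies \eqref{eq:q}. It remains to check that the corresponding operator $T$ from \eqref{eq:T} belongs to $\mathcal{C}_{\rho}$.

Let $n\in\NN$. Since $M^{-1}Q$ is quasinilpotent, we have $A^{\pm n}=\sum_{j\geq0}\binom{\pm n}{j}M^{\pm n-j}Q^j$. Here
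\[
\|M^{\pm n-j}\|\leq(1+n)2^j \qquad\text{and}\qquad \left|\binom{\pm n}{j}\right|\leq\frac{(n+j)^j}{j!}\leq\frac{(2n)^j}{j!}+(2e)^j.
\]
As $\omega_j/j!\leq(t_1\cdots t_j)^{-1}$ and $C_0:=\sum_{j\geq0}(4e)^j\omega_j<\infty$, it follows that
\[
\frac{\|A^{\pm n}\|}{1+n}\leq C_0+\sum_{j\geq0}\frac{(4n)^j}{t_1\cdots t_j}\leq C_0+2\prod_{t_j\leq8n}\frac{8n}{t_j}=C_0+2\exp\int_0^{8n}\frac{\nu(t)}{t}\,dt.
\]
By \eqref{eq:rho} we have $\int_0^{8n}\rho(t)t^{-1}dt\leq2\rho(8n)\leq16\rho(n)$. Hence $\|A^{\pm n}\|=O(ne^{\rho(n)/2})$. The diagonal entries of $T^{\pm n}$ are $A^{\pm n}$ and $W^{\pm n}$, and the off-diagonal entries of $T^n$ and $T^{-n}$ are
\[
\sum_{i=0}^{n-1}A^iKW^{n-1-i} \qquad\text{and}\qquad -\sum_{i=1}^{n}A^{-i}KW^{i-n-1}.
\]
Together with \eqref{eq:W} this gives $\|T^{\pm n}\|=O\big(n^2e^{\sqrt{n}+\rho(n)/2}\big)=O(e^{\rho(n)})$.\qedhere
\end{enumerate}
\end{proof}

The proof of Fact~\ref{Fact:zero} compares $h_0$ and $R$ on a whole arc, so Theorem~\ref{The:admissible} says nothing about closed sets that contain no arc. The extreme case remains to be decided:

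\begin{problem}
Let $T$ be a decomposable operator with no non-zero divisible subspace. Is $E_T(\{\lambda\})$ closed for every $\lambda\in\CC$?
\end{problem}

\end{document}
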